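\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\disth}{\mathrm{dist}_H}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\alg}{\mathrm{Alg}}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}

\title{Differentially Private Approximate Pattern Matching\\ without Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Searching a sensitive string for a pattern can leak its individual letters. Steiner (ITCS 2024) showed that the search can be made differentially private if the permitted number $k$ of mismatches is relaxed to $(1+\gamma)k+\alpha$. The proof combines the sparse vector technique with two structural theorems on approximate occurrences, and it distinguishes three classes of patterns.

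We give a short proof of Steiner's main theorem from first principles. It draws one sample from the exponential mechanism and treats all patterns alike. The only fact about strings that it needs is that replacing one letter changes a Hamming distance by at most one. The bounds improve as well. For a string of length $n$ and an arbitrary pattern, we obtain
\begin{itemize}
\item one $\epsilon$-differentially private algorithm for both existence and counting, which returns a witness and has $\gamma=0$ and $\alpha=O(\epsilon^{-1}\log n)$;
\item with one more step, an $\epsilon$-differentially private algorithm for reporting with $\gamma=4$ and $\alpha=O(\epsilon^{-1}\log n)$, a guarantee previously shown for nearly periodic patterns.
\end{itemize}
Both algorithms succeed with high probability.
\end{abstract}

\section{Introduction}

Genomes, location histories and purchase logs are strings in which a single letter may be confidential. Differential privacy, introduced by Dwork~et~al.~\cite{DMNS06}, makes it possible to analyze such data while limiting what is revealed about each letter. Steiner~\cite{Ste24} studied how accurately one can, under this constraint, decide whether a pattern occurs in a string (\emph{existence}), say how often it occurs (\emph{counting}), and list where it occurs (\emph{reporting}).

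The counting and reporting algorithms in~\cite{Ste24} rest on the theory of approximate periodicity. In this paper we show that this theory is not needed, and that the error bounds become smaller without it.

\paragraph*{Privacy model and motivation.}
We keep the model of~\cite{Ste24}. The pattern $P$, of length $m$, is public. The string $S$, of length $n$, is private: replacing one of its letters may change the probability of any output by a factor of at most $e^{\epsilon}$. An observer can thus learn about long stretches of $S$, but very little about one recorded event.

\paragraph*{Approximate pattern matching.}
We look for the length-$m$ substrings of $S$ that have at most $k$ mismatches with $P$. One letter can move a substring across this threshold, so a private algorithm needs some tolerance. It must account for every substring with at most $k$ mismatches, and it may also include substrings with up to $(1+\gamma)k+\alpha$ mismatches. A \emph{witness} is the starting position of a substring within this larger bound. Section~\ref{sec:prelims} has the formal definitions.

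\paragraph*{Results.}
Throughout, $\beta$ is the failure probability and
\[
L=\epsilon^{-1}\ln(n/\beta).
\]
Our aim is a simple proof of the following theorem.

\begin{theorem}[Steiner; Theorem 1 in~\cite{Ste24}]\label{thm:steiner}
For integers $k\le m\le n$, each of the following is achieved with probability at least $1-\beta$ by an $\epsilon$-differentially private algorithm that also returns a witness:
\begin{enumerate}
\item existence with $\gamma=0$ and $\alpha=O(L)$;
\item counting with $\gamma=O(L)$ and $\alpha=0$, if $k=\Omega(L)$;
\item counting with $\gamma=0$ and $\alpha=O(L^2)$, if $k=O(L)$.
\end{enumerate}
\end{theorem}

We deduce all three parts from one stronger statement.

\begin{theorem}\label{thm:count}
For every pattern and every $k$, there is an $\epsilon$-differentially private algorithm that, with probability at least $1-\beta$, solves the existence and counting variants, including the witness, with $\gamma=0$ and $\alpha=\lfloor 8L\rfloor$.
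\end{theorem}

The obstacle to private counting is that one letter can change the count by as much as $m$. We therefore do not score a proposed answer by its distance from the true count. We score it by \emph{how far the mismatch threshold must be relaxed for the answer to become correct}. One letter changes this score by at most one. There are at most $n^2$ possible pairs of a count and a witness, so the exponential mechanism finds a pair of score $O(L)$. This is the whole proof.

Steiner~\cite[Theorem 6]{Ste24} also showed that finding a witness with $\gamma=0$ and probability $2/3$ requires $\alpha=\Omega(\min\{m-k,\epsilon^{-1}\log(n/m)\})$, over an alphabet with a letter that is absent from $P$. Accepting every position gives $\alpha=m-k$. Hence, for $\epsilon\le1$, constant $\beta\le 1/3$ and $m\le n^{1-\Omega(1)}$, Theorem~\ref{thm:count} closes the gap for counting that was left open in~\cite{Ste24}.

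The remaining upper bound in~\cite{Ste24} concerns reporting. It gives $\gamma=7$ and $\alpha=576\,\epsilon^{-1}\ln(6n/\beta)$ for patterns close to a string with a short period~\cite[Theorem 4]{Ste24}. Our proof of Theorem~\ref{thm:steiner} does not need it, but our method recovers it and removes the hypothesis on the pattern.

\begin{theorem}\label{thm:report}
For every pattern and every $k$, there is an $\epsilon$-differentially private algorithm that, with probability at least $1-\beta$, solves the reporting variant with $\gamma=4$ and $\alpha=96L$.
\end{theorem}

The simplification costs no time. With unit-cost real arithmetic and sampling, both algorithms run in $O(nm)$ time, compared with $O(nm+m^3)$ in~\cite{Ste24}.

\paragraph*{Related work.}
The only earlier proof of Theorem~\ref{thm:steiner} that we know of is the original one. It solves existence with the sparse vector technique (see~\cite{DR14}). For counting, it cuts $S$ into overlapping blocks and applies two theorems of Charalampopoulos~et~al.~\cite{CKW20}. The first says that either a block has $O(k)$ occurrences or $P$ is nearly periodic, and the second describes the occurrences in the nearly periodic case. If there are few occurrences, they are found one at a time, and the privacy budget is divided among $O(k)$ searches. Nearly periodic patterns get a separate algorithm, and a third case covers small $k$. Our proof of Theorem~\ref{thm:steiner} uses no structural theorem, sparse vector technique, blocks, composition or case distinction.

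The tools that we do use are known. The exponential mechanism and its analysis, which we reproduce in full, are due to McSherry and Talwar~\cite{MT07}. Comments in the arXiv source of~\cite{Ste24} sketch its use for the existence variant. Scoring an answer by the perturbation that would make it correct is the principle of the inverse sensitivity mechanism, studied by Asi and Duchi~\cite{AD20}. Aiming at a shifted target to obtain one-sided error appears in the shifted inverse mechanism of Fang~et~al.~\cite{FDY22}; see also~\cite{LRSS25}. Lemma~\ref{lem:summary} adapts these ideas, perturbing the threshold in place of the data. Our contribution is the observation that this settles the counting problem outright.

For reporting, we follow~\cite{Ste24} in privately locating the first and the last occurrence in each block. Rebuilding the string between them from two copies of the pattern is an idea used, without privacy, by Clifford~et~al.~\cite[Section 4.1]{CKP19}.

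Private counting with a fuzzy boundary has also been studied for point sets~\cite{HY21,AIMN23}. Other work counts or mines exact substrings in a collection of documents~\cite{BBGS24,GHW26}. Those papers protect a whole point or document, and their counts carry an additive error.

\paragraph*{Paper organization.}
Section~\ref{sec:prelims} fixes the definitions. Sections~\ref{sec:em} and~\ref{sec:count} contain the complete proof of Theorems~\ref{thm:steiner} and~\ref{thm:count}. Section~\ref{sec:report} proves Theorem~\ref{thm:report}, Section~\ref{sec:conclusion} lists open questions, and Appendix~\ref{sec:runtime} bounds the running time.

\section{Preliminaries}\label{sec:prelims}

We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$. We assume $\epsilon>0$, $0<\beta<1$, $1\le m\le n$ and $k\in[0,m]$. To simplify the constants we also assume $n\ge2$.\footnote{For $n=1$, the proof of Theorem~\ref{thm:count} gives $\alpha\le4\epsilon^{-1}\ln(2/\beta)$.}

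\subsection{String Preliminaries}

Strings are indexed from $0$. The substring $S[a]\cdots S[b]$ is written $S[a,b]$, and it is empty if $b<a$. The \emph{Hamming distance} $\disth$ of two equally long strings is the number of positions at which they disagree. For $i\in[0,n-m]$ and any real $x$, let
\[
d_i(S)=\disth(S[i,i+m-1],P)
\qquad\text{and}\qquad
\Occ_x(S)=\{i\in[0,n-m]: d_i(S)\le x\}.
\]
The set $\Occ_x(S)$ grows with $x$. It is empty for $x<0$ and equals $[0,n-m]$ for $x\ge m$.

\subsection{Privacy Definition and Problem Definitions}

Strings $S$ and $S'$ of length $n$ are \emph{neighbouring} if $\disth(S,S')=1$. A randomized algorithm $\alg$ with finitely many possible outputs is \emph{$\epsilon$-differentially private} if
\[
\Pr(\alg(S)=a)\le e^{\epsilon}\Pr(\alg(S')=a)
\]
for all neighbouring $S,S'$ and all outputs $a$. The pattern and all numerical parameters are public. Summing over $a$ gives the same inequality for sets of outputs. In particular, applying a fixed function to the output preserves privacy.

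\begin{definition}[$k$-approximate pattern matching with one-sided error~\cite{Ste24}]
Given a \emph{multiplicative error} $\gamma$ and an \emph{additive error} $\alpha$, put $k'=(1+\gamma)k+\alpha$.
\begin{enumerate}
\item The \emph{reporting variant} asks for a set $I$ with $\Occ_k(S)\subseteq I\subseteq\Occ_{k'}(S)$.
\item The \emph{counting variant} asks for a number $c$ with $|\Occ_k(S)|\le c\le|\Occ_{k'}(S)|$.
\item The \emph{existence variant} asks for YES if $\Occ_k(S)\ne\emptyset$ and for NO if $\Occ_{k'}(S)=\emptyset$. Otherwise either answer is allowed.
\end{enumerate}
A positive count and the answer YES must come with a \emph{witness} $i\in\Occ_{k'}(S)$.
\end{definition}

\subsection{Privacy Preliminaries}

Replacing one letter of $S$ changes each $d_i(S)$ by at most one. We use this in the following form.

\begin{fact}\label{fact:shift}
If $S$ and $S'$ are neighbouring, then $\Occ_x(S)\subseteq\Occ_{x+1}(S')$ for every $x$.
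\end{fact}

\section{Upper bounds}

We first show that any short summary of the set of occurrences can be released privately. Each variant of the problem then comes down to a choice of summary.

\subsection{The Exponential Mechanism for Approximate Pattern Matching}\label{sec:em}

A \emph{summary} is any function $g$ on the subsets of $[0,n-m]$ that does not depend on $S$. Let $A$ be the set of values that $g$ takes. Algorithm~\ref{alg:summary} gives each $a\in A$ a score $\ell_S(a)$ and prefers small scores. Every score is finite, because for large $s$ all sets $X$ satisfy the two inclusions.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Private summary of the occurrences}\label{alg:summary}
\KwInput{string $S$, pattern $P$, parameters $k,\epsilon,\beta$, summary $g$ with set of values $A$}
\KwOutput{an element of $A$}
$t\leftarrow\lfloor 2\epsilon^{-1}\ln(|A|/\beta)\rfloor$ and $K\leftarrow k+t$\;
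\For{$a\in A$}{
  $\ell_S(a)\leftarrow$ the least integer $s\ge0$ such that $a=g(X)$ for some set $X$ with $\Occ_{K-s}(S)\subseteq X\subseteq\Occ_{K+s}(S)$\;
}
\textbf{output} $a\in A$ with probability proportional to its \emph{weight} $e^{-\epsilon\ell_S(a)/2}$\;
\end{algorithm}

\begin{lemma}\label{lem:summary}
Algorithm~\ref{alg:summary} is $\epsilon$-differentially private. With probability at least $1-\beta$, its output equals $g(X)$ for some set $X$ with
\[
\Occ_k(S)\subseteq X\subseteq\Occ_{k+2t}(S),
\qquad\text{where } t=\lfloor 2\epsilon^{-1}\ln(|A|/\beta)\rfloor.
\]
\end{lemma}

\begin{proof}
\textbf{Privacy analysis.}
Let $S$ and $S'$ be neighbouring, and let $X$ be a set that attains $s=\ell_S(a)$. Fact~\ref{fact:shift}, used once in each direction, gives
\[
\Occ_{K-s-1}(S')\subseteq\Occ_{K-s}(S)\subseteq X\subseteq\Occ_{K+s}(S)\subseteq\Occ_{K+s+1}(S').
\]
So $\ell_{S'}(a)\le\ell_S(a)+1$, and by symmetry $|\ell_S(a)-\ell_{S'}(a)|\le1$. Each weight, and hence the total weight, changes by a factor of at most $e^{\epsilon/2}$ between $S$ and $S'$. Each output probability therefore changes by a factor of at most $e^{\epsilon}$.

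\textbf{Accuracy analysis.}
The value $g(\Occ_K(S))$ has score $0$, so the total weight is at least $1$. The values of score at least $t+1$ have combined weight at most $|A|e^{-\epsilon(t+1)/2}\le\beta$. Thus, with probability at least $1-\beta$, the output has a score $s\le t$. A set $X$ that attains this score is as claimed, since $K-s\ge k$ and $K+s\le k+2t$.
\end{proof}

\subsection{Existence and Counting}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Run Algorithm~\ref{alg:summary} with
\[
g(X)=(|X|,\min X),\qquad\text{where }\min\emptyset=\infty,
\]
and let $(c,i)$ be its output. Return the count $c$. If $c>0$, answer YES with witness $i$, and otherwise answer NO. This is $\epsilon$-differentially private by Lemma~\ref{lem:summary}.

A nonempty $X$ has $|X|+\min X\le n$, so $|A|\le 1+n(n+1)/2\le n^2$. The integer $2t$ is therefore at most $\alpha=\lfloor8L\rfloor$. By Lemma~\ref{lem:summary}, with probability at least $1-\beta$ we have $(c,i)=g(X)$ for a set $X$ with $\Occ_k(S)\subseteq X\subseteq\Occ_{k+\alpha}(S)$. Then $|\Occ_k(S)|\le c\le|\Occ_{k+\alpha}(S)|$, so both the count and the answer are correct. If $c>0$, then $i\in X\subseteq\Occ_{k+\alpha}(S)$ is a witness.
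\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Use Theorem~\ref{thm:count}, with $\alpha=\lfloor 8L\rfloor$, and note that a correct output stays correct when $k'$ increases. Part~1 is immediate. In part~2 the integer $k$ is positive, so $k+\alpha\le(1+8L)k$. For part~3, $\alpha\le\alpha^2\le64L^2$ because $\alpha$ is a nonnegative integer.
\end{proof}

In part~2 one can even take $\gamma=8L/k=O(1)$.

\subsection{Reporting}\label{sec:report}

The summary $g(X)=X$ has too many values for Lemma~\ref{lem:summary} to be useful. Instead, we split the starting positions $[0,n-m]$ into consecutive \emph{blocks} of $m$ positions, the last one possibly shorter, and release only the first and the last occurrence in each block. These two occurrences cover all the others. Writing $P$ in their place gives a public approximation $U$ of the relevant part of $S$, and Algorithm~\ref{alg:report} searches in $U$.

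\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Reporting for an arbitrary pattern}\label{alg:report}
\KwInput{string $S$, pattern $P$, parameters $k,\epsilon,\beta$}
\KwOutput{a set $I\subseteq[0,n-m]$}
$r\leftarrow k+24L$ and $I\leftarrow\emptyset$\;
let $g(X)=(\min X,\max X)$ for $X\neq\emptyset$, and $g(\emptyset)=\bot$\;
\For{each block $B=[u,v]$}{
  $a\leftarrow$ result of Algorithm~\ref{alg:summary} on $S[u,v+m-1]$ and $P$, with parameters $k,\epsilon/2,\beta/n$ and summary $g$\;
  \If{$a\ne\bot$}{
    $(p,q)\leftarrow a+(u,u)$ \tcp*{positions in $S$}
    $U\leftarrow$ the concatenation of $P[0,q-p-1]$ and $P$\;
    add to $I$ every $i\in[p,q]$ with $d_{i-p}(U)\le k+2r$\;
  }
}
\textbf{output} $I$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:report}]
We run Algorithm~\ref{alg:report}, with independent randomness in each block.

\textbf{Privacy analysis.}
The call for block $B$ reads $S[j]$ only if $B$ meets $[j-m+1,j]$, which happens for at most two blocks. The probability of any sequence of results is a product with one factor per block. By Lemma~\ref{lem:summary}, replacing $S[j]$ changes at most two of these factors, each by a factor of at most $e^{\epsilon/2}$. The sequence of results is thus $\epsilon$-differentially private, and $I$ is a fixed function of it.

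\textbf{Accuracy analysis.}
Each call has $|A|\le1+n(n+1)/2\le n^2$, and so $2t\le8\epsilon^{-1}\ln(n^3/\beta)\le24L$. There are at most $n$ calls. With probability at least $1-\beta$ they all satisfy the conclusion of Lemma~\ref{lem:summary}, which we now assume.

Fix a block $B$. If its result is $\bot$, then $\Occ_k(S)\cap B=\emptyset$ and nothing in $B$ is reported. Otherwise
\[
\Occ_k(S)\cap B\subseteq[p,q]\subseteq B,\qquad d_p(S)\le r,\qquad d_q(S)\le r.
\]
Since $q-p<m$, the string $S[p,q-1]$ is a prefix of $S[p,p+m-1]$. Comparing the two parts of $U$ with $S$ separately, we get
\[
\disth(S[p,q+m-1],U)\le d_p(S)+d_q(S)\le2r.
\]
By the triangle inequality, $|d_i(S)-d_{i-p}(U)|\le2r$ for all $i\in[p,q]$. Hence every $i\in\Occ_k(S)\cap B$ is reported, and every reported $i$ has $d_i(S)\le k+4r=5k+96L$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

When error is measured in the mismatch threshold, one sample from the exponential mechanism answers the existence and counting questions together, with additive error $O(\epsilon^{-1}\log(n/\beta))$. The proof uses only Fact~\ref{fact:shift}, so it applies equally to any $n$ integer-valued queries of sensitivity one. Two questions that we do not settle are:
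\begin{itemize}
\item whether reporting is possible for all patterns with $\gamma=0$ and $\alpha=O(\epsilon^{-1}\log(n/\beta))$;
\item what the optimal error for counting is when no witness is required.
\end{itemize}

\appendix
\section{Runtime Analysis}\label{sec:runtime}

We charge constant time for comparing letters, for operations on reals (including $\exp$, $\ln$ and rounding), and for drawing a uniform real between $0$ and $1$.

\begin{lemma}
The guarantees of Theorems~\ref{thm:count} and~\ref{thm:report} can be achieved in $O(nm)$ time.
\end{lemma}

\begin{proof}
We drop $S$ from the notation. All distances $d_i$ are computed directly in $O(nm)$ time.

\textbf{Existence and counting.}
If $t\ge m$, the constant output $g([0,n-m])$ already has both properties in Lemma~\ref{lem:summary}. So let $t<m$. Then $K<2m$, and all scores lie in $[0,2m]$.

The value $(0,\infty)$ has score $\max\{0,K+1-\min_i d_i\}$. For the other values, let $C_{i,s}$ be the set of counts $c$ for which $(c,i)\in A$ has score at most $s$, and put $C_{i,-1}=\emptyset$. For $s\ge0$, the set $C_{i,s}$ is empty unless $i\in\Occ_{K+s}$ and no element of $\Occ_{K-s}$ is smaller than $i$. If both conditions hold, the eligible sets $X$ are exactly those with
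\[
\Occ_{K-s}\cup\{i\}\subseteq X\subseteq\Occ_{K+s}\cap[i,n-m],
\]
so $C_{i,s}$ is the interval between the sizes of the two outer sets. For each $s$, a linear scan finds these intervals for all $i$.

The counts $c$ for which $(c,i)$ has score exactly $s$ form $C_{i,s}\setminus C_{i,s-1}$, a union of at most two intervals. This partitions $A$ into $O(nm)$ groups, each consisting of values of equal weight. We choose a group with probability proportional to its total weight, and then a uniform member of it.

\textbf{Reporting.}
In a block $B$, the score of a pair $(p,q)$ is the maximum of $0$, $d_p-K$, $d_q-K$, and all $K+1-d_j$ with $j\in B\setminus[p,q]$. The score of $\bot$ is $\max\{0,K+1-\min_{j\in B}d_j\}$. With prefix and suffix minima of the distances in $B$, each of the $O(m^2)$ scores takes constant time. Sampling and the search in $U$ also take $O(m^2)$ time. There are $\lfloor n/m\rfloor$ blocks, so the total is $O(nm)$.
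\end{proof}

\end{document}
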